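\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MST}{\mathrm{MST}}
\newcommand{\Cones}{\textnormal{\textsc{Cones}}}
\newcommand{\Light}{\textnormal{\textsc{Light}}}
\newcommand{\outc}{\mathrm{out}}
\newcommand{\inc}{\mathrm{in}}

\title{A Simple Construction of Light Fault-Tolerant Spanners in $d$ Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that, for $n$ points in $\R^d$, any fixed $t>1$ and any $k\ge 0$, a $k$-vertex fault-tolerant $t$-spanner with degree $O(k+1)$ and weight $O((k+1)^2)\,\omega(\MST)$ can be built in time $O(n\log n+kn)$ in the algebraic computation tree model. This is the main theorem of Kapoor and Li (2013). For $k=0$ we run the greedy algorithm by breadth-first search, and we bound its weight by repeatedly shortening a tree. The case $k\ge1$ reduces to $k=0$ by cutting a tour into blocks. Apart from textbook algorithms, the only result we quote is the well-separated pair decomposition.
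\end{abstract}

\section{Introduction}

This paper concerns sparse graphs that approximate the distances in a point set, even after some of the points fail. Let $V$ be a set of $n$ points in $\R^d$. In a graph $H$ on $V$, each edge $uv$ has its Euclidean length $\|uv\|$. We write $d_H$ for shortest-path distance and $\omega(H)$ for the \emph{weight} of $H$, the sum of its edge lengths. The graph is a \emph{$t$-spanner} if $d_H(u,v)\le t\|uv\|$ for all $u,v\in V$, and the least such $t$ is its \emph{stretch}. It is \emph{light} if its weight is within a constant factor of that of a Euclidean minimum spanning tree $\MST$ of $V$.

The graph $H$ is a \emph{$k$-vertex fault-tolerant $t$-spanner}, or $(k,t)$-VFTS, if $H-F$ is a $t$-spanner of $V\setminus F$ for every set $F$ of at most $k$ points.\footnote{This is the standard definition, and the one given in the introduction of \cite{KL}. Section~4 of \cite{KL} restates it as the existence of $k+1$ disjoint short paths between non-adjacent points. We do not address that formally stronger condition.}

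The greedy algorithm \cite{ADDJS} examines pairs in order of length and joins those that do not yet have a short path. Its output is light. The known proofs use the isolation and leapfrog properties \cite{DNS,NS} or a hierarchy of clusters that carry credits \cite{BLW}, and recent work still imports the bound as a black box \cite{BCF}. Das and Narasimhan \cite{DN} accelerated the algorithm with cluster graphs. Gudmundsson, Levcopoulos and Narasimhan \cite{GLN} reached time $O(n\log n)$ using indirect addressing. Le and Solomon \cite{LS} obtained this time in the algebraic computation tree model from a general clustering framework.

Fault-tolerant spanners are due to Levcopoulos, Narasimhan and Smid \cite{LNS}. Lukovszki \cite{Luk} showed that $O(kn)$ edges suffice. Czumaj and Zhao \cite{CZ} achieved degree $O(k)$ and weight $O(k^2)\,\omega(\MST)$ with a slow algorithm, and showed that these bounds are optimal. Kapoor and Li \cite{KL} stated the same bounds with running time $O(n\log n+kn)$. Their argument uses a modified pair decomposition with floating boxes, the isolation theorem of \cite{DNS}, and two systems of credits. Solomon \cite{Sol} obtained the optimal degree and time with weight $O(k^2+k\log n)\,\omega(\MST)$. The closest later work is that of Le, Solomon and Than \cite{LST}, who proved all three optimal bounds in the wider setting of doubling metrics. They take a light spanner as input, extract a light forest from a net-tree, and assign sets of surrogate points to its nodes by a priority rule.

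\paragraph{Our Results:}
We give a new proof of the theorem of \cite{KL}, including the dependence on $t$ stated there for the degree and the time. It suffices to treat $t=1+\eps$ with $0<\eps\le1$. From now on, $O(\cdot)$ hides factors that depend only on $d$.

\begin{theorem}\label{thm:main}
For any $n$ points in $\R^d$ and any integer $k\ge0$, a $(k,1+\eps)$-VFTS with maximum degree $O(\eps^{-d}(k+1))$ and weight $O(\eps^{-8d}(k+1)^2)\,\omega(\MST)$ can be constructed in time $O(\eps^{-d}(n\log n+kn))$ in the algebraic computation tree model.
\end{theorem}

The proof quotes no weight bound, and it needs no clusters, net-trees or surrogate selection. It has three parts.
\begin{enumerate}
\item \emph{Degree.} We scan the well-separated pairs by length, allowing each point $k+1$ outgoing and $k+1$ incoming edges per cone. This combines known ideas: Yao's cones \cite{Yao}, the use of $k+1$ edges per cone \cite{Luk}, the greedy test at both endpoints attributed to Feder and Nisan (see \cite{AS}), and a scan of pairs with degree counters as in \cite{KL}.

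\item \emph{Weight for $k=0$.} As in \cite{DN}, we run a greedy algorithm on a bounded-degree spanner. We round the lengths to integers once and subdivide the edges, so that each distance test is a breadth-first search. A single lemma, which prunes a tree and exchanges some of its paths for shorter ones, bounds both the weight and the time. Rounding appears in \cite{GLN}. Subdivided trees, widely spaced scales and the separate treatment of branchings and paths appear in the analyses of \cite{CW,BLW}. Paying for an edge by shortening a path goes back to the planar bound of \cite{ADDJS}.

\item \emph{Weight for $k\ge1$.} We cut a tour into blocks and build light spanners on $k+1$ disjoint sets, each with one point per block. One of these sets avoids all faults, so every edge much longer than the blocks of its endpoints can be dropped. Disjoint copies of a structure are used in \cite{CLN}, and intervals of a tour in \cite{ES}. Edges with many points near both ends also receive special treatment in \cite{Sol,LST}.
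\end{enumerate}

Section~\ref{sec:method} gives the bounded-degree construction and the method for $k=0$. Section~\ref{sec:props} analyzes that method. Section~\ref{sec:ft} proves Theorem~\ref{thm:main}, and Section~\ref{sec:concl} concludes.

\section{$t$-Spanner in $\R^d$ Using Breadth-First Search}\label{sec:method}

Our algorithms use arithmetic, square roots, comparisons and pointer-based data structures, with no indirect addressing. We round only numbers of absolute value $O(n)$, which takes $O(\log n)$ steps by binary search. So the floor function is not needed either.

\subsection{Well-Separated Pairs}

\begin{theorem}[{Callahan and Kosaraju \cite{CK}; see also \cite[Chapter 9]{NS}}]\label{thm:wspd}
For $0<\delta<1$, one can compute in time $O(n\log n+\delta^{-d}n)$ in the algebraic computation tree model a binary tree with leaf set $V$ and $O(\delta^{-d}n)$ pairs $(A,B)$ such that:
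\begin{enumerate}
\item each of $A$ and $B$ is the leaf set of a subtree, given by its root;
\item the diameters of $A$ and $B$ are at most $\delta\min\{\|ab\| : a\in A,\ b\in B\}$;
\item for any two distinct points, exactly one pair has one of them in $A$ and the other in $B$.
\end{enumerate}
\end{theorem}

For each pair fix $a\in A$ and $b\in B$, and call $z=b-a$ its \emph{vector}. For $p\in A$ and $q\in B$, property~2 gives
\begin{equation}\label{eq:wspd}
\|(q-p)-z\|\le 2\delta\min(\|pq\|,\|z\|).
\end{equation}
Hence the lengths of $q-p$ and $z$ agree within a factor $1+2\delta$, and their unit vectors are at most $4\delta$ apart.

\subsection{Cones with Capacities}

Take a grid of side $\delta/d$, whose cells have diameter at most $\delta$. Two pairs belong to the same \emph{cone} if their unit vectors $z/\|z\|$ lie in the same cell. There are $O(\delta^{-d})$ cones.

\begin{algorithm}[ht]
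\caption{$\Cones(V,k,\eps)$: a $(k,t)$-VFTS of low degree}\label{alg:cones}
\begin{algorithmic}[1]
\STATE Let $t=1+\eps$ and $\delta=(1-1/t)/27$. If $n\le1/\delta$, return the complete graph.
\STATE Compute the pairs of Theorem~\ref{thm:wspd} and group them into cones.
\FOR{each cone}
\STATE Set $\outc(p)=\inc(p)=0$ for all $p\in V$.
\FOR{each pair $(A,B)$ of the cone, in nondecreasing order of $\|z\|$}
\STATE For each $(p,q)\in A\times B$ in turn: if $\outc(p)\le k$ and $\inc(q)\le k$, add the edge $pq$ and increment both counters.
\ENDFOR
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:cones}
$\Cones(V,k,\eps)$ is a $(k,1+\eps)$-VFTS with maximum degree $O(\eps^{-d}(k+1))$. It can be computed in time $O(\eps^{-d}(n\log n+kn))$.
\end{lemma}

\begin{proof}
We have $\delta\ge\eps/54$, so the claims are clear if $n\le 1/\delta$. Assume $n>1/\delta$ and call the graph $G$. A point receives at most $2(k+1)$ edges per cone, which gives the degree bound.

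Fix a set $F$ of at most $k$ points. We prove $d_{G-F}(p,q)\le t\|pq\|$ for $p,q\notin F$ by induction on $\|pq\|$. We may assume that $p\ne q$, that $pq$ is not an edge, and that $(p,q)\in A\times B$ for a pair $(A,B)$. When $(p,q)$ was examined, $\outc(p)$ or $\inc(q)$ was $k+1$. The two cases are symmetric, so suppose the first. One of these $k+1$ edges leads from $p$ to a point $w\notin F$. It comes from a pair in the same cone whose vector is no longer than that of $(A,B)$. By \eqref{eq:wspd}, the unit vectors of $w-p$ and $q-p$ are at most $9\delta$ apart, and
\[
\|pw\|\le(1+2\delta)^2\|pq\|\le(1+9\delta)\|pq\|.
\]
Let $w'$ be the point at distance $\|pw\|$ from $p$ on the ray through $q$. Then $\|ww'\|\le9\delta\|pw\|$. If $w'$ lies beyond $q$, it does so by at most $9\delta\|pw\|$. So in either case $\|w'q\|\le\|pq\|-\|pw\|+18\delta\|pw\|$, and
\[
\|wq\|\le\|pq\|-(1-27\delta)\|pw\|=\|pq\|-\|pw\|/t .
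\]
By induction, $d_{G-F}(p,q)\le\|pw\|+t\|wq\|\le t\|pq\|$.

It remains to bound the time. There are at most $n^2$ pairs and $1/\delta<n$, so grouping and sorting cost $O(\log n)$ per pair. Order $V$ as the leaves of the tree, so that every $A$ and $B$ is an interval. For the current cone, keep the points with $\outc\le k$ (\emph{free tails}) and those with $\inc\le k$ (\emph{free heads}) in two balanced search trees with linked leaves.

To process $(A,B)$, find the first free tail in $A$ and the first free head in $B$ in time $O(\log n)$. For each free tail $p\in A$ in turn, scan the free heads of $B$ until they run out or $p$ ceases to be free. Stop as soon as $B$ has no free head. Every step of a scan adds an edge, so all scans together cost $O(\delta^{-d}(k+1)n)$. Building the two search trees and deleting from them costs $O(n\log n)$ per cone.
\end{proof}

\subsection{Method for Reducing the Weight}

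Let $G=\Cones(V,0,\eps/2)$, and let $T$ be a minimum spanning tree of $G$. Since $G$ is a $2$-spanner, $\omega(T)\le2\,\omega(\MST)$. Move one point to the origin and rescale so that
\[
\omega(T)=n .
\]
All distances are now at most $n$.

Let $M=\lceil100/\eps\rceil$. An edge $uv$ of $G$ is \emph{short} if $\|uv\|<M$. Otherwise its \emph{level} is the integer $i\ge0$ with $M2^i\le\|uv\|<M2^{i+1}$. There are at most $\log_2 n$ levels. Whenever a level $i$ is under discussion, we write $h=2^i$.

Orient the edges of $G$ arbitrarily; the notation $uv$ means that $u$ is the tail. For each level take a grid of side $h/d$, whose cells have diameter at most $h$. For each ordered pair of cells, choose one edge of that level from the first cell to the second, if there is one. The chosen edges are the \emph{candidates}.

\begin{lemma}\label{lem:pack}
A ball of radius $6Mh$ contains the tails of at most $K=(18dM)^{2d}$ candidates of level $i$.
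\end{lemma}

\begin{proof}
Both ends of each such candidate lie in the concentric cube of side $16Mh$, which meets at most $(16dM+2)^d\le(18dM)^d$ cells.
\end{proof}

The algorithm maintains an unweighted graph $X$. We call its edges \emph{links}, and we write $|S|$ for the number of links in a subgraph $S$. To \emph{insert} an edge $uv$ into $X$ is to add a path of $\ell(uv)=\lceil\|uv\|\rceil$ links from $u$ to $v$, with new inner vertices spaced evenly along the segment. Thus every link has Euclidean length at most $1$. An edge of level $i$ satisfies
\begin{equation}\label{eq:ell}
\ell(uv)\le2Mh\qquad\text{and hence}\qquad \ell(uv)+9h\le3Mh .
\end{equation}

\begin{algorithm}[ht]
\caption{$\Light(V,\eps)$: a $t$-spanner of low degree and low weight}\label{alg:light}
\begin{algorithmic}[1]
\STATE Compute $G$, $T$ and the candidates. Form $X$ by inserting the edges of $T$.
\FOR{each candidate $uv$, in nondecreasing order of its level $i$}
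\STATE Run a breadth-first search in $X$ from $u$ to depth $\ell(uv)+9\cdot2^i$.
\STATE If $v$ is not reached, \emph{accept} $uv$ and insert it into $X$.
\ENDFOR
\STATE Return the graph $H$ on $V$ formed by $T$, the short edges and the accepted edges.
\end{algorithmic}
\end{algorithm}

\section{Properties: Degree, Stretch, Weight, and Time}\label{sec:props}

\subsection{Degree and Spanner Properties}

Since $H\subseteq G$, the degree of $H$ is $O(\eps^{-d})$.

\begin{lemma}\label{lem:stretch}
$H$ is a $t$-spanner for $t=1+\eps$.
\end{lemma}

\begin{proof}
Let $\tau$ be the stretch of $H$, which is finite because $T\subseteq H$. Consider an edge $pq$ of $G$ of level $i$, and the candidate $uv$ chosen for its pair of cells. Then $\|pu\|,\|qv\|\le h$, so $\ell(uv)\le\|pq\|+3h$. Whether or not $uv$ was accepted, $d_H(u,v)\le\ell(uv)+9h$. Hence
\[
d_H(p,q)\le\|pq\|+12h+2\tau h\le(1+14\tau/M)\|pq\| .
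\]
The last bound also holds for short edges. As $G$ is an $s$-spanner with $s=1+\eps/2$, we get $\tau\le s(1+14\tau/M)$, that is, $1/\tau\ge1/s-14/M$. Since $1/s-1/t=\eps/(2st)\ge\eps/6\ge14/M$, it follows that $\tau\le t$.
\end{proof}

\subsection{Weight Property}

Let $X_i$ be the part of $X$ formed by $T$ and the accepted edges of levels below $i$. For an accepted edge $uv$ of level $i$, the failed search shows that
\begin{equation}\label{eq:greedy}
\text{every walk from $u$ to $v$ in $X_i$ has more than $\ell(uv)+9h$ links.}
\end{equation}
Let $E_i$ be a maximal set of accepted edges of level $i$ whose tails are pairwise more than $6Mh$ apart. By Lemma~\ref{lem:pack}, level $i$ has at most $K|E_i|$ accepted edges. The \emph{zone} of $uv\in E_i$ is the closed Euclidean ball of radius $3Mh$ around $u$. The zones of the edges in $E_i$ are pairwise disjoint.

We pay for $E_i$ by shortening a tree. In return, the tree is allowed to move farther from the input points.

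\begin{definition}[Skeleton]
An \emph{$i$-skeleton} is a tree in $X_i$ that can be reached from every point of $V$ along at most $2^i$ links of $X_i$.
\end{definition}

\begin{lemma}\label{lem:skeleton}
Let $g=\lceil\log_2(3M)\rceil$. If $S$ is an $i$-skeleton, then there is an $(i+g)$-skeleton with at most $|S|-2^i|E_i|$ links.
\end{lemma}

\begin{proof}
\emph{Pruning.} Root $S$ anywhere. Let $S'$ be the subtree formed by the root and the vertices that have a descendant $h$ links below them. Every vertex of $S$ is within $h$ links of $S'$, so every point of $V$ is within $2h$ links of $S'$ in $X_i$.

Let $b$ be the number of vertices of degree at least $3$ in $S'$. Then $S'$ has at least $b$ leaves other than the root. Below each of them a path of $h$ links was removed, and these paths are disjoint. Therefore
\[
|S'|\le|S|-bh .
\]

\emph{Exchanging.} Since the zones are disjoint, at least $|E_i|-b$ edges of $E_i$ have a zone that contains none of these $b$ vertices. Starting from $R=S'$, we make one exchange for each such edge. Each exchange keeps $R$ connected, reduces $|R|$ by at least $h$, and alters only vertices and links lying inside its own zone.

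Consider the turn of the edge $uv$, and let $\ell=\ell(uv)$. At this moment $R$ and $S'$ have the same vertices in the zone of $uv$, with the same incident links. Choose vertices $u'$ and $v'$ of $S'$ within $2h$ links of $u$ and $v$, respectively, in $X_i$. Passing through the inserted edge $uv$ gives a walk $W$ in $X_{i+1}$ from $u'$ to $v'$ with at most $\ell+4h$ links. By \eqref{eq:ell}, every walk from $u'$ with at most $\ell+5h$ links stays in the zone. In particular $W$ does, and so $u',v'\in R$.

Let $\Pi$ be a simple path from $u'$ to $v'$ in $R$. It has more than $\ell+5h$ links. Otherwise it would lie in the zone, hence in $S'\subseteq X_i$, and extending it to $u$ and $v$ would contradict \eqref{eq:greedy}. Let $Q$ consist of the first $\ell+5h$ links of $\Pi$. It lies in the zone, so its inner vertices have degree $2$ in $R$. Delete the links and inner vertices of $Q$ from $R$, and then add $W$. The two ends of $Q$ are still joined, by $W$ and the rest of $\Pi$. So $R$ stays connected, and $|R|$ drops by at least $h$.

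After all exchanges,
\[
|R|\le|S|-bh-(|E_i|-b)h=|S|-h|E_i| .
\]
A vertex deleted in an exchange is within $(2M+5)h$ links, in $X_i$, of the corresponding $u'$, and $u'$ remains in $R$. Thus every point of $V$ is within $(2M+7)h\le 3Mh\le2^{i+g}$ links of $R$. Any spanning tree of $R$ is the required skeleton.
\end{proof}

\begin{lemma}\label{lem:weight}
The final graph $X$ has $O(\eps^{-4d}n)$ links, and $\omega(H)=O(\eps^{-4d})\,\omega(\MST)$.
\end{lemma}

\begin{proof}
The tree $X_0$ has at most $\omega(T)+n=2n$ links, and it is a $j$-skeleton for every $j\ge0$. For $0\le j<g$, apply Lemma~\ref{lem:skeleton} at levels $j,j+g,j+2g,\dots$ in succession. This gives $\sum_{i\equiv j\ (\mathrm{mod}\ g)}2^i|E_i|\le2n$. Hence
\[
|X|\le2n+\sum_i 2M2^i\cdot K|E_i|\le(2+4gMK)\,n=O(\eps^{-4d}n),
\]
since $g\le M=O(1/\eps)$ and $K=O(\eps^{-2d})$. The tree $T$ and the accepted edges together weigh at most $|X|$. There are $O(\eps^{-d}n)$ short edges, each of length less than $M$. Finally, $n=\omega(T)\le2\,\omega(\MST)$.
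\end{proof}

\subsection{Running Time}

\begin{theorem}\label{thm:light}
$\Light(V,\eps)$ is a $(1+\eps)$-spanner with maximum degree $O(\eps^{-d})$ and weight $O(\eps^{-4d})\,\omega(\MST)$. It is computed in time $O(\eps^{-6d}n\log n)$.
\end{theorem}

\begin{proof}
Only the time remains to be bounded. Computing $G$ and $T$, rounding, and selecting the candidates by sorting take time $O(\eps^{-d}n\log n)$. All insertions together take time $O(|X|)$.

A search, including the erasure of its marks, takes time proportional to the sum of the degrees of the vertices it visits. By \eqref{eq:ell}, a search of level $i$ stays within Euclidean distance $3Mh$ of its source. By Lemma~\ref{lem:pack}, each vertex of $X$ is therefore visited by at most $K$ searches per level. So all searches together cost $O(K|X|\log n)=O(\eps^{-6d}n\log n)$.
\end{proof}

\section{$(k,t)$-VFTS Using Blocks of a Tour}\label{sec:ft}

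\subsection{The Method}

List $V$ in preorder along a minimum spanning tree of the $2$-spanner $\Cones(V,0,1)$. This gives a path through all the points, the \emph{tour}, of length $L\le4\,\omega(\MST)$. Algorithm~\ref{alg:ft} cuts the tour into blocks and works for every $k\ge0$. For fixed $\eps$, the block size $\beta=k+1$ would suffice. The extra factor in $\beta$ serves only to bring the $\eps^{-6d}$ in the time bound of Theorem~\ref{thm:light} down to $\eps^{-d}$.

\begin{algorithm}[ht]
\caption{A $(k,t)$-VFTS of low degree and low weight}\label{alg:ft}
\begin{algorithmic}[1]
\STATE Let $\delta=\eps/10$, $\beta=(k+1)\lceil\eps^{-6d}\rceil$ and $G=\Cones(V,k,\delta)$. If $n<\beta$, return $H=G$.
\STATE Cut the tour into $m=\lfloor n/\beta\rfloor$ \emph{blocks} of consecutive points, each with between $\beta$ and $2\beta$ points. For $p\in V$, let $\rho(p)$ be the length of the tour from the first to the last point of the block of $p$.
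\STATE For $j=1,\dots,k+1$, let $V_j$ consist of the $j$th point of every block, and let $H_j=\Light(V_j,\delta)$. (If $m=1$, then $H_j$ has no edges.)
\STATE \emph{Keep} an edge $xy$ of $G$ if $\delta\|xy\|\le\rho(x)+\rho(y)$.
\STATE Return the union $H$ of the kept edges and $H_1,\dots,H_{k+1}$.
\end{algorithmic}
\end{algorithm}

\subsection{Properties: Fault Tolerance, Weight, Degree, and Time}

Let $\Delta=O(\eps^{-d}(k+1))$ be the maximum degree of $G$. If $n<\beta$, then $G$ has at most $\Delta\beta$ edges, each of length at most $\omega(\MST)$, and Theorem~\ref{thm:main} follows from Lemma~\ref{lem:cones}. So assume $n\ge\beta$.

\begin{lemma}\label{lem:ft}
$H$ is a $(k,t)$-VFTS for $t=1+\eps$.
\end{lemma}

\begin{proof}
Fix a set $F$ of at most $k$ points. The sets $V_1,\dots,V_{k+1}$ are disjoint, so some $V_j$ avoids $F$, and then $H_j\subseteq H-F$. We prove $d_{H-F}(p,q)\le t\|pq\|$ for $p,q\notin F$ by induction on $\|pq\|$. The case $p=q$ is trivial.

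By Lemma~\ref{lem:cones}, $G-F$ has a path from $p$ to $q$ of length at most $(1+\delta)\|pq\|$. Let $xy$ be an edge of this path that was not kept. Let $x'$ and $y'$ be the points of $V_j$ in the blocks of $x$ and $y$. Then
\[
\|xx'\|+\|yy'\|\le\rho(x)+\rho(y)<\delta\|xy\|<\|pq\| .
\]
Apply the induction hypothesis to $x,x'$ and to $y',y$, and use $H_j$ between $x'$ and $y'$. Since $\|x'y'\|\le(1+\delta)\|xy\|$ and $t\le2$, we get
\[
d_{H-F}(x,y)\le t\delta\|xy\|+(1+\delta)^2\|xy\|\le(1+5\delta)\|xy\| .
\]
The same bound holds for the kept edges of the path. Summing along the path gives $d_{H-F}(p,q)\le(1+5\delta)(1+\delta)\|pq\|\le t\|pq\|$.
\end{proof}

\begin{lemma}\label{lem:ftweight}
$\omega(H)=O(\eps^{-8d}(k+1)^2)\,\omega(\MST)$.
\end{lemma}

\begin{proof}
Shortcutting the tour shows that each $V_j$ has a spanning tree of weight at most $L$. By Theorem~\ref{thm:light}, the graphs $H_j$ weigh $O(\eps^{-4d}(k+1)L)$ in total. The blocks occupy disjoint parts of the tour, so $\sum_p\rho(p)\le2\beta L$. The kept edges therefore weigh at most
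\[
\frac1\delta\sum_{xy\in G}\bigl(\rho(x)+\rho(y)\bigr)\le\frac{\Delta}{\delta}\sum_{p\in V}\rho(p)\le\frac{2\Delta\beta L}{\delta}=O(\eps^{-8d}(k+1)^2L).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:ft} and~\ref{lem:ftweight} give the fault tolerance and the weight. Each point lies in at most one $V_j$, so the degree of $H$ is at most $\Delta+O(\eps^{-d})$. Computing $G$, the tour, the blocks and the kept edges takes time $O(\eps^{-d}(n\log n+kn))$. By Theorem~\ref{thm:light}, the $k+1$ calls to $\Light$ take time
\[
O\bigl((k+1)\eps^{-6d}m\log n\bigr)=O(\beta m\log n)=O(n\log n).\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:concl}

We have obtained fault-tolerant Euclidean spanners whose degree, weight and construction time are optimal for fixed $d$ and $t$, starting only from the well-separated pair decomposition. Directions are used only in Lemma~\ref{lem:cones}. The rest of the analysis relies on the triangle inequality and the packing bound of Lemma~\ref{lem:pack}. We have not optimized the power of $1/\eps$ in the weight, and it would be interesting to know how far the skeleton argument can reduce it.

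\end{document}
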